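# Inverting Projection in Asynchronous Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiparty session types describe a message-passing protocol by one global type, from which a state machine for each role is derived. For asynchronous communication and sender-driven choice, one can decide whether a global type has an implementation. The opposite problem starts from the machines and asks whether they implement any global type at all. It has been solved only for restricted machines or under sufficient conditions.

In this paper, we solve it for arbitrary communicating state machines with unbounded FIFO channels. A system implements a global type exactly when it has no races, terminates cleanly, and can complete every execution to one equivalent to a rendezvous execution. Deciding this is PSPACE-complete, and we construct the type whenever it exists. The procedure applies the available messages analysis of Majumdar, Mukund, Stutz and Zufferey to the machines instead of a type. The results extend to protocols with a prescribed number of messages in transit. If that number is not prescribed, the problem is undecidable.

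**Keywords:** multiparty session types, type inference, communicating state machines

## 1 Introduction

Message-passing software is usually written one component at a time. Each component can be read in isolation, but the protocol they follow together is written down nowhere. Recovering it is difficult, since two finite-state components with unbounded FIFO channels can already simulate a Turing machine [2].

Multiparty session types (MSTs) [10] avoid this difficulty by starting from the protocol. A *global type* lists the message exchanges, and *projection* turns it into one state machine per role. Majumdar et al. [18] gave a sound projection for *sender-driven choice*, where the role that picks a branch may address a different receiver on each branch. Later work decided implementability [21], made projection complete [15], determined the complexity [16], and admitted protocols with messages in transit [22].

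The inverse of projection is *inference*: given the machines, produce a global type that they implement, or report that there is none. A solution tells us exactly which systems are within reach of global types. The characterisation of Deniélou and Yoshida [6] concerns machines in which every state talks to one partner, which rules out a server choosing between two workers. Lange, Tuosto and Yoshida [12] handle more machines under a sufficient condition. A given candidate type can be checked [14], but this gives no bound on the candidates to try. To our knowledge, the decidability of inference for general machines has been open.

There are two difficulties. First, a global type presents every message as a rendezvous, so one naturally looks for it in the synchronous product of the machines. That product does not show when one message can overtake another, and exploring the asynchronous system need not terminate. Second, a state of the product offers moves of several roles. A sender-driven type must select one role and discard the other moves without losing an execution. A server cannot be selected while one of its workers is busy, and several choosing roles might wait for one another.

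We resolve both difficulties by reasoning about blocked roles. The *available messages* analysis of [18] computes what can arrive at a role while that role, and everything depending on it, stands still. We run this analysis on the product. Together with a test for mutual waiting, it accounts for all behaviours of the unbounded system. We then show that round-robin selection loses no execution.

We obtain an exact characterisation of the systems that have a global type, for both semantics of infinite executions in use (Theorems 12 and 13). We show that inference is PSPACE-complete, and polynomial for a fixed number of deterministic machines (Theorem 15).

## 2 Global Types and Their Inference

We define the machines and the protocols, and then present the inference procedure. Its correctness is the subject of Section 3.

### 2.1 Machines and Global Types

Fix finite sets $\mathcal P$ of roles and $\mathcal V$ of message values. Each ordered pair of distinct roles is a channel. The *send* $p\triangleright q!m$ is an event of $p$, and the *receive* $q\triangleleft p?m$ is an event of $q$.

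**Definition 1 (Machines).** A *communicating state machine* (CSM) $A$ has, for each role $p$, a deterministic finite automaton $A_p$ over the events of $p$, with a partial transition function and a set of final states.

A *configuration* consists of a state for each role and a word of messages for each channel. Initially, all channels are empty. A send is *enabled* if its role has a transition for it, and it appends its message to the channel. A receive is enabled if, in addition, its message is at the head of the channel, and it removes that message. A configuration is *final* if all states are final and all channels are empty.

States may mix sends with receives and may involve several partners. Remark 18 removes the assumption of determinism.

**Notations.** An *execution from* a configuration is a finite or infinite sequence of events that can be performed from it. If no configuration is named, we mean the initial one. We write $w{\Downarrow}_p$ for the subsequence of events of $p$ in $w$, and say that $p$ *acts in* $w$ if it is non-empty.

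A word is *channel-compliant* if, in every prefix and on every channel, the received values form a prefix of the sent values. Thus $w$ is an execution iff it is channel-compliant and every $w{\Downarrow}_p$ labels a path from the initial state of $A_p$. We write

$$x\preceq y \quad\text{if}\quad x{\Downarrow}_p \text{ is a prefix of } y{\Downarrow}_p \text{ for every role } p,$$

and $x\sim y$ if $x\preceq y$ and $y\preceq x$.

We treat global types together with protocols that keep some messages in transit. A *capacity* $k$ assigns a natural number to each channel. It restricts only the protocol. The channels of a CSM are always unbounded.

**Definition 2 (Steps and schedules).** On a channel of capacity $0$, a *step* is a send followed by its receive, written $p\to q{:}m$. On any other channel, a step is a single event. The role of the first event *initiates* the step.

A *schedule* is an execution that is a sequence of steps, such that no channel exceeds its capacity before or after any step. A configuration is *scheduled* if a finite schedule leads to it from the initial configuration. A finite execution $w$ is *covered* if $w\preceq u$ for some finite schedule $u$.

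There are finitely many scheduled configurations. For $k=0$, they form the synchronous product.

**Definition 3 (Protocols).** A *$k$-protocol* is a finite automaton over steps in which every state is reachable and of one of three kinds:

- a *final state*, with no outgoing transition;
- a *choice state* of a role $p$, with one or more transitions, whose labels begin with pairwise different sends of $p$;
- a *receive state*, with one transition, labelled by a receive.

A *run* is a path from the initial state, identified with its word of events. Runs must be channel-compliant and respect $k$ after every step. Runs that end in a final state must leave all channels empty.

The $0$-protocols are the automata of the global types of [18]:

$$G ::= 0 \;\mid\; \textstyle\sum_{i\in I} p\to q_i{:}m_i.\,G_i \;\mid\; \mu t.\,G \;\mid\; t .$$

A term gives an automaton on its subterms. Conversely, an automaton unfolds into a term by stopping each path at its first repeated state. For other capacities, we obtain sender-driven protocol state machines in the style of [22].

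In examples, we write machines as local types whose end states are final. We write $[\,p?m\,]$ for a final state from which receiving $m$ from $p$ leads to another final state.

**Example 4 (A busy worker).** A server $p$ gives a job to worker $q$ or to worker $r$. Worker $r$ first talks to $s$ for as long as it likes.

$$\begin{aligned}
p&:\ q!\mathit{job}\oplus r!\mathit{job} & r&:\ \mu t.\,(s!\mathit{ping}.\,t\oplus s!\mathit{bye}.\,[\,p?\mathit{job}\,])\\
q&:\ [\,p?\mathit{job}\,] & s&:\ \mu t.\,(r?\mathit{ping}.\,t\ \&\ r?\mathit{bye})
\end{aligned}$$

The step $p\to q{:}\mathit{job}$ is possible at once, but a global type that starts with $p$ would lose the other branch. The choice of $p$ has to wait:

$$\mu t.\,\big(r\to s{:}\mathit{ping}.\,t\;+\;r\to s{:}\mathit{bye}.\,(p\to q{:}\mathit{job}.\,0+p\to r{:}\mathit{job}.\,0)\big).$$

### 2.2 Inference and Available Messages

A configuration is *racy* if some role has two different enabled events that are not both sends.

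**Definition 5 (The three conditions).** A CSM is

- *race-free* if no reachable configuration is racy;
- *schedulable* if every finite execution is covered;
- *clean* if a reachable configuration is final exactly when no event is enabled in it.

Each condition refers to a possibly infinite state space. The next two examples, both for $k=0$, show what a finite test has to detect.

**Example 6 (A hidden race).** Consider

$$p:\ q!a.\,r!b \qquad r:\ p?b.\,q!c \qquad q:\ (p?a.\,r?c)\ \&\ (r?c.\,p?a).$$

The only maximal schedule is $p\to q{:}a.\;p\to r{:}b.\;r\to q{:}c$, and no scheduled configuration is racy. Yet if $q$ stands still, both $a$ and $c$ become available to it.

**Example 7 (Mutual waiting).** Consider

$$p:\ (q!a\oplus r!a).\,[\,q?b\,]\qquad q:\ (p!b\oplus s!b).\,[\,p?a\,]\qquad r:\ [\,p?a\,]\qquad s:\ [\,q?b\,].$$

This CSM is race-free and clean, and each initial send on its own is covered. The execution in which $p$ and $q$ send to each other is not covered. A test therefore has to consider several sends together.

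**Definition 8 (Finite tests).**

- **(T1)** No covered execution ends in a racy configuration.
- **(T2)** Let $\sigma$ be a scheduled configuration, and let $O$ be a non-empty set of sends enabled at $\sigma$, with at most one per role. Then there is a schedule from $\sigma$ in which a role of $O$ acts, and the first step in which such a role acts begins with a send in $O$.
- **(T3)** A covered execution ends in a final configuration exactly when no event is enabled after it.

Test (T2) is a family of reachability questions about scheduled configurations. The other two tests need more work, since covered executions can still fill channels without bound.

**Computing Available Messages.** The *snapshot* of a configuration consists of its local states and the head of each channel, if there is one. It determines the enabled events and whether the configuration is final.

The following nondeterministic analysis guesses a schedule and processes it event by event. It maintains the current configuration, a set of *blocked* roles, and an initially empty register for each channel.

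1. At any time, a role may become blocked. Its current state is recorded, and it stays blocked.
2. A message is *real* if its sender is not blocked, and a *ghost* otherwise.
3. Only a blocked role may receive a ghost.
4. When a blocked role receives a real message, the message is stored in the register of that channel, unless the register is already occupied.

The analysis may stop between any two steps and output a snapshot. Blocked roles contribute their recorded states, and the others their current states. The head of a channel is the content of its register. If the register is empty, it is the first real message in the channel, if there is one.

For $k=0$, rule 3 is the propagation of blocked roles from [18], and the registers hold the available messages. In Example 6, blocking $q$ at the start places both $a$ and $c$ in registers.

**Proposition 9.** The analysis outputs exactly the snapshots of the configurations in which covered executions end.

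**Selecting a Role.** An event enabled at a scheduled configuration $\sigma$ is *admissible* if it begins a step that is a schedule from $\sigma$. Enabled receives are always admissible. A role is *active* if it has an enabled event. It is *ready* if it is active and all its enabled events are admissible.

**Definition 10 (Inferred protocol).** Fix a cyclic order on the roles. The states of $G_A$ are pairs $(\sigma,r)$ of a scheduled configuration and a role. The initial state pairs the initial configuration with an arbitrary role.

If no role is ready at $\sigma$, then $(\sigma,r)$ is final. Otherwise, we *select* the first ready role $p$ after $r$ in the cyclic order, considering $r$ itself last. For every step $\alpha$ initiated by $p$ that is a schedule from $\sigma$ to some $\sigma'$, there is a transition $(\sigma,r)\xrightarrow{\alpha}(\sigma',p)$. We keep only the reachable states.

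The inference procedure checks (T1)–(T3) and returns $G_A$ if they hold.

## 3 Soundness and Completeness

### 3.1 Implementability

The language $\mathcal L(A)$ consists of the finite executions that end in a final configuration and all infinite executions. The CSM is *deadlock-free* if every reachable configuration without an enabled event is final.

**Definition 11 (Implementability).** The language of a protocol $G$ consists of the channel-compliant words $w$ such that

- $w$ is finite and $w\sim\rho$ for a run $\rho$ that ends in a final state, or
- $w$ is infinite and every finite prefix of $w$ is $\preceq$ some finite run.

The *strict language* instead requires of an infinite $w$ that $w\preceq\rho$ for a single infinite run $\rho$. A CSM *implements* $G$ if it is deadlock-free and $\mathcal L(A)$ is the language of $G$. It *strictly implements* $G$ if the same holds for the strict language.

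The strict semantics is that of [18], and the other follows Li and Wies [17]. They differ on Example 4. That CSM implements the displayed type, but not strictly: $p$ may send its job to $r$ while $r$ pings forever.

### 3.2 Completeness: The Three Conditions Imply Typability

**Theorem 12.** For every CSM $A$ and capacity $k$, the following are equivalent.

1. $A$ implements some $k$-protocol.
2. $A$ is race-free, schedulable and clean.
3. $A$ passes (T1), (T2) and (T3).
4. $G_A$ is a $k$-protocol and $A$ implements it.

Call $G_A$ *fair* if, on every infinite run, each role that is active at some point acts afterwards.

**Theorem 13.** For every CSM $A$ and capacity $k$, the following are equivalent.

1. $A$ strictly implements some $k$-protocol.
2. The conditions of Theorem 12 hold, and every infinite execution is $\preceq$ some schedule.
3. The conditions of Theorem 12 hold, and $G_A$ is fair.
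4. $G_A$ is a $k$-protocol and $A$ strictly implements it.

Full proofs are in the appendices. They rest on two observations.

**The tests account for every execution.** Given an execution, (T2) provides a schedule that eventually reaches one of its roles. If that step agrees with the execution, we remove it and continue with a shorter execution. If it disagrees, we find a race after a shorter execution. By induction that execution is covered, so (T1) detects the race.

**Selection starves no role.** Suppose some active roles can never act again in $G_A$. None of them is ready, so each has an inadmissible send. By (T2), some schedule delivers one of these sends. The protocol can follow this schedule until only the starved roles remain. Their next step is then the supposedly inadmissible one.

The characterisation also compares the choice disciplines. A protocol is *directed* if all transitions of each choice state address the same receiver.

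**Corollary 14.** Let $A$ implement a $k$-protocol $G$. Then $G$ is directed iff no reachable configuration enables two sends of one role to different receivers. In particular, either all protocols of $A$ are directed or none is.

In the other direction, suppose we allow arbitrary branching in Definition 3, as in mixed-choice global types. An implementation of such a protocol is still schedulable and deadlock-free. If it is race-free and cannot continue from a final configuration, Theorem 12 gives it a sender-driven protocol. Thus races and optional termination are all that mixed choice adds to implementable protocols.

## 4 Complexity

Capacities are written in unary.

**Theorem 15.** Deciding whether a CSM implements some $k$-protocol is PSPACE-complete. Hardness holds for every fixed value of the capacity, including $0$, and for CSMs promised to be deadlock-free. For a fixed number of roles and fixed capacity, the problem is decidable and $G_A$ is computable in polynomial time. The same holds for strict implementation.

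*Proof.* Scheduled configurations, states of the analysis and states of $G_A$ have descriptions of polynomial size. By Proposition 9, each test can be carried out by enumerating such objects and solving reachability questions between them. Fairness fails iff $G_A$ has a cycle on which some role is active but does not act. Savitch's theorem gives the upper bound. With the roles and capacity fixed, all these graphs have polynomial size, and there are polynomially many sets $O$.

For hardness, take a deterministic linear bounded automaton that always halts and moves its head in every step. Use one role per tape cell, which stores its symbol in a final waiting state. On receiving a control state from a neighbour, the role updates its symbol, sends the next control state in the direction of the head, and waits again. The first cell starts as if it had received the initial control state.

On receiving the accepting state, a role simply waits. On receiving the rejecting state, it first sends a message to each of two extra roles. These forward their messages to a third extra role, which takes them in either order. The first and last states of the extra roles are final.

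This CSM is deadlock-free. If the automaton rejects, the CSM has a race. If it accepts, the CSM has a single maximal execution, which is finite, ends in a final configuration, and is a schedule for every capacity. Theorems 12 and 13 finish the reduction. ∎

**Size of the Inferred Type.** The automaton $G_A$ has at most exponentially many states. For $k=0$, its unfolding is a term of at most doubly exponential size. Neither growth rate can be avoided.

**Proposition 16.** There are CSMs of size polynomial in $n$ that implement a global type, but only global types with at least $2^n$ states and at least $2^{2^n}$ leaves as a term.

*Proof.* Apply the preceding construction to an automaton that accepts after at least $2^n$ steps. Let every message also carry a freely chosen bit, which the receiver ignores. The three conditions still hold. There is no infinite execution, so every protocol of this CSM is acyclic. There are at least $2^{2^n}$ pairwise inequivalent complete executions, each with at least $2^n$ messages. Each requires a path of that length and, in a term, a leaf of its own. ∎

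**The Need for a Given Capacity.** The next result parallels the undecidability of existential boundedness [8].

**Proposition 17.** It is undecidable whether a CSM with two roles implements a $k$-protocol for some $k$.

*Proof.* Role $q$ waits in a final state and returns every message it receives. Role $p$ uses this loop as a queue to simulate a deterministic Turing machine on the empty tape. It rotates the tape through the queue and adds a blank cell in every pass. If the Turing machine halts, $p$ empties the queue and stops in its only final state. Each state of $p$ has either one send or only receives.

If the Turing machine halts, the CSM is race-free and clean and has finitely many executions. All of them are schedules for large $k$.

Otherwise, for every $n$, some execution has $p$ send $n$ more messages than it receives. Role $q$ holds at most one message. Any schedule covering this execution therefore has at least $n-1$ messages in the two channels after some step. No capacity suffices for all $n$. ∎

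**Remark 18 (Nondeterministic machines).** The PSPACE bound also holds for nondeterministic automata $A_p$. Let $D$ be the CSM obtained by the subset construction. Then $A$ and $D$ have the same language, using König's lemma for infinite words, and $D$ is deadlock-free if $A$ is. So $A$ implements a protocol iff $D$ does and $A$ is deadlock-free.

If $D$ passes the tests, the analysis outputs all its reachable snapshots. Then $A$ has a deadlock iff, in one of these snapshots, we can pick a state from each subset so that the result is not final and enables no event. Subsets have polynomial size.

## 5 Related Work

**Projection and Implementability.** The analysis of blocked roles and available messages is due to Majumdar et al. [18]. It is also central to the complete characterisations of implementability [15, 16] and to checking a CSM against a given type [14]. In those works, a global specification is part of the input. We apply the analysis when no specification is known to exist. We also let the blocking points vary and track buffered messages, which yields all snapshots.

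**Synthesis of Global Types.** Lange and Tuosto [11] and Deniélou and Yoshida [6] synthesise global types from local ones with directed actions. The generalised multiparty compatibility of [12] is sufficient for constructing a graphical choreography. Cruz-Filipe, Larsen and Montesi [4] extract choreographies from processes whose actions name their partner. They already ensure that no process is left out of a loop, which is the purpose of our cyclic order.

Dagnino, Giannini and Dezani-Ciancaglini [5] give sound and complete inference for asynchronous global types with unbounded queues, but their well-formedness conditions are undecidable. Pischke and Yoshida [20] characterise liveness by global protocols. Since liveness is undecidable over unbounded channels, a characterisation of liveness cannot give a decision procedure for our machines. Muscholl and Peled [19] decide whether a system can be written as a high-level message sequence chart, assuming that the system is finite-state.

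**Channel Bounds and Synchronisability.** Executions equivalent to rendezvous executions were characterised by Charron-Bost, Mattern and Tel [3]. Example 7 contains one of their crowns. Several relatives of schedulability are known to be decidable: realisability with synchronous communication [7], synchronisability with a given bound [1], and existential boundedness with a given bound for deadlock-free machines [8]. Multiparty compatibility with a given bound [13] is also related. The idea of examining a shortest execution outside the bounded fragment comes from this literature. These results do not construct a sender-driven protocol or decide whether one exists.

**Partial Order Reduction.** The steps of a ready role resemble a persistent set [9], and starvation of a role is Valmari's ignoring problem [23]. A reduction may fall back on exploring the moves of several roles. A sender-driven protocol cannot, so we have to prove that one role always suffices.

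## 6 Conclusion

We have characterised the communicating state machines that implement a global type with sender-driven choice, and shown that recognising them is PSPACE-complete. The procedure covers unbounded channels, mixed states, nondeterminism and protocols with a given number of messages in transit. Together with complete projection, it makes the passage between global types and machines effective in both directions. We have not considered delegation or infinite data.

## A Properties of Residuals

Two words $x,y$ are *compatible* if, for every role $p$, one of $x{\Downarrow}_p$ and $y{\Downarrow}_p$ is a prefix of the other. For finite $x$, the *residual* $y/x$ is obtained from $y$ by deleting, for every $p$, the first $|x{\Downarrow}_p|$ events of $p$, or all of them if there are fewer.

If $x$ is compatible with $y$ and $x'$ is compatible with $y/x$, then $xx'$ is compatible with $y$, and $y/(xx')=(y/x)/x'$.

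**Lemma 19 (Residuals).** Let $x$ and $y$ be compatible executions from the same configuration, with $x$ finite. Then $x\,(y/x)$ is an execution from that configuration, and $y\preceq x\,(y/x)$. If $x$ and $y$ are schedules, then so is $x\,(y/x)$, and each step of $y$ is deleted entirely or not at all.

*Proof.* Let $y'$ be a finite prefix of $y$. The projection of $x\,(y'/x)$ onto $p$ is the longer of $x{\Downarrow}_p$ and $y'{\Downarrow}_p$. It therefore labels a path of $A_p$.

On each channel, the sequence of sends in $x\,(y'/x)$ is the longer of those in $x$ and $y'$, and likewise for receives. In both $x$ and $y'$, the received values form a prefix of the initial content followed by the sent values. The same then holds in $x\,(y'/x)$. This proves the first claim.

Suppose that $x$ and $y'$ are schedules. On a channel of capacity $0$, the word $x$ has equally many sends and receives, so no step of $y$ is split. On any channel, $x\,(y'/x)$ has as many sends as one of $x,y'$, and at least as many receives as that word. Hence it respects the capacity. ∎

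In particular, *an enabled event stays enabled until its role acts*. We call this *persistence*.

## B The Finite Tests: Proofs

*Proof of Proposition 9.* Consider a computation of the analysis along a schedule $u$. Let $w$ be the subsequence of events performed by roles that were not blocked at the time. Then $w\preceq u$.

On each channel, the real messages precede the ghosts and are exactly the messages sent in $w$. The receives in $w$ take an initial segment of the real messages, each after its send. So $w$ is channel-compliant and hence an execution. Its local states are those in the output.

The head of a channel after $w$ is the first real message not received in $w$. If $u$ receives that message, it is the one in the register. Otherwise, the register is empty and the message is still first in the channel. If there is no such message, neither place contains a real message. So the output is the snapshot after $w$.

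Conversely, let $w\preceq u$ be an execution. Block each role as soon as it has performed its events from $w$. Rule 3 is respected, since $w$ contains the send of each of its receives. ∎

**Lemma 20.** A schedulable CSM passes (T2).

*Proof.* Let the schedule $\pi$ lead to $\sigma$, and let $o$ list the sends in $O$. Then $\pi o$ is an execution, so $\pi o\preceq u$ for some schedule $u$. By Lemma 19, $u/\pi$ is a schedule from $\sigma$. In it, the first event of every role of $O$ is its send in $O$. A step that contains a send begins with that send. ∎

**Lemma 21.** A CSM that passes (T1) and (T2) is schedulable.

*Proof.* We show by induction on $|w|$ that, for every scheduled $\sigma$ and every finite execution $w$ from $\sigma$, there is a finite schedule $u$ from $\sigma$ with $w\preceq u$. The empty execution is trivial.

For non-empty $w$, it suffices to find a schedule $v\alpha$ from $\sigma$, where $\alpha$ is a step, such that:

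- no role acts in both $v$ and $w$;
- some role acts in both $\alpha$ and $w$;
- $\alpha$ is compatible with $w$.

Indeed, $w/\alpha$ is then a shorter execution from the configuration after $v\alpha$, by Lemma 19. The induction hypothesis gives a schedule $u$ with $w/\alpha\preceq u$, and then $w\preceq v\alpha u$.

If $w$ begins with a receive, that event is a step. Take it as $\alpha$, with $v$ empty.

Otherwise, let $O$ be the set of sends that are the first event of their role in $w$. It is non-empty, and its members are enabled at $\sigma$. Take the schedule given by (T2). Let $v\alpha$ be its shortest prefix in which a role of $w$ acts. The first two requirements hold, and $w$ is still an execution after $v$.

Suppose that $\alpha$ is not compatible with $w$. Let $xe$ be the shortest prefix of $w$ that is incompatible with $\alpha$. A step has at most one event per role. So $e$ is the first event in $w$ of some role $p$, and $\alpha$ contains an event $e'\ne e$ of $p$.

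*Claim I: $e$ and $e'$ are not both sends.* Otherwise $e\in O$, and $\alpha$ is the first step in which a role of $O$ acts. By (T2), $\alpha$ begins with a send in $O$. This send is $e'$. Since $O$ has only one send of $p$, we get $e'=e$, a contradiction.

*Claim II: $e$ and $e'$ are both enabled after some covered execution.* The word $x$ is compatible with $\alpha$ and shorter than $w$. The induction hypothesis gives a schedule $u$ after $v\alpha$ with $x/\alpha\preceq u$.

Let $\alpha_0$ be the part of $\alpha$ before $e'$, which is empty or a single send. Put $x'=\alpha_0\,(x/\alpha_0)$. Then $x'\preceq\alpha u$, and $p$ does not act in $x'$. The event $e'$ is enabled after $vx'$ by persistence. The event $e$ is enabled there by Lemma 19, since $xe$ is compatible with $\alpha_0$. If the schedule $\pi$ leads to $\sigma$, then $\pi vx'$ is covered by $\pi v\alpha u$.

The two claims contradict (T1). ∎

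## C Inferring Protocols: Proofs

### C.1 Implementations Satisfy the Three Conditions

**Lemma 22.** If $\pi$ and $\rho$ are finite runs of a protocol and $\pi\preceq\rho$, then $\pi$ is a prefix of $\rho$.

*Proof.* Suppose the two runs agree up to some state and $\pi$ continues. Then $\rho$ continues too, since it contains the remaining events of $\pi$. A receive state has only one transition. At a choice state of $p$, the transition is determined by the next event of $p$, which is the same in both runs. ∎

**Lemma 23.** Let $A$ implement or strictly implement a $k$-protocol $G$. Then the finite executions of $A$ are exactly the channel-compliant words that are $\preceq$ a finite run of $G$. Moreover, $A$ is race-free, schedulable and clean.

*Proof.* By deadlock freedom, every finite execution extends to a word in $\mathcal L(A)$, so it is $\preceq$ a finite run.

Conversely, every finite run extends to an infinite run or to one ending in a final state. That run belongs to both languages of $G$, so it is an execution. Every channel-compliant word $\preceq$ an execution is itself an execution. This proves the first claim. It also shows that runs are schedules, so $A$ is schedulable.

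*Cleanliness.* One direction is deadlock freedom. For the other, let $w$ end in a final configuration. Then $w\sim\pi$ for a run $\pi$ ending in a final state. If $we$ were an execution, then $we\preceq\rho$ for some run $\rho$. By Lemma 22, $\rho$ would properly extend $\pi$, which is impossible.

*Race freedom.* Suppose that $we$ and $we'$ are executions, where $e\ne e'$ are events of $p$ and $e$ is a receive. Choose a run $\rho$ with $we'\preceq\rho$. Let $\pi\alpha$ be the prefix of $\rho$ whose last step contains this occurrence of $e'$. Let $\alpha_0$ be the part of $\alpha$ before $e'$.

The execution $\pi\alpha_0$ has the same events of $p$ as $w$, and it is compatible with $we$. By Lemma 19, both are $\preceq$ a common execution, and hence $\preceq$ a finite run $\rho'$. By Lemma 22, $\rho'$ extends $\pi$. The first event of $p$ in $\rho'$ after $\pi$ is $e$. Consider the state after $\pi$.

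- If it is a choice state of $p$, that event is a send.
- If it is a receive state, $\rho'$ continues with $\alpha$, so that event is $e'$.
- If it is a choice state of another role, then $\alpha_0$ is the send of $\alpha$. It determines the next transition of $\rho'$ to be $\alpha$, so that event is again $e'$.

Each case is a contradiction. ∎

### C.2 Selection Preserves Behaviours

Throughout this subsection, $A$ is race-free, schedulable and clean. By Lemma 20, it passes (T2). We apply terms such as active and ready to a state of $G_A$ through its configuration. All paths of $G_A$ are schedules.

**Lemma 24.** Let $p$ be active at a scheduled configuration $\sigma$, and let $w$ be an execution from $\sigma$.

(a) If $p$ acts in $w$, its first event in $w$ is enabled at $\sigma$.

(b) Let $\alpha$ be a step initiated by $p$ that is a schedule from $\sigma$. If $p$ does not act in $w$, or its first event in $w$ is the first event of $\alpha$, then $\alpha$ is compatible with $w$.

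(c) If $w$ is a finite schedule in which $p$ does not act, the admissible events of $p$ remain admissible after $w$. If $p$ is ready at $\sigma$, it is ready after $w$.

*Proof.* (a) Let $e$ be an event of $p$ enabled at $\sigma$, and let $f$ be its first event in $w$. By persistence, both are enabled just before $f$ occurs. By race freedom, they are equal or both are sends. Whether a send is enabled depends only on the local state.

(b) We only have to consider the case $\alpha=\alpha_0e'$, where the receiver $t$ of $\alpha$ acts in $w$. Let $xf$ be the prefix of $w$ ending in the first event of $t$. By assumption, $\alpha_0$ is compatible with $xf$. Both $e'$ and $f$ are enabled after $\alpha_0\,(x/\alpha_0)$. Since $e'$ is a receive, race freedom gives $f=e'$.

(c) Let $\alpha$ be the step begun by an admissible event of $p$. By (b), it is compatible with $w$. By Lemma 19, $\alpha/w=\alpha$ is a schedule after $w$. Finally, the enabled sends of $p$ do not change, and enabled receives are always admissible. ∎

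Consequently, *a ready role acts within $|\mathcal P|$ steps on every path of $G_A$*. As long as it does not act, it stays ready, so the path can be continued. Every selection of another role moves the second component of the state closer to it in the cyclic order.

Call a role *frozen* at a state $g$ of $G_A$ if it acts on no path from $g$.

**Lemma 25.** Let $w$ be a finite execution from the configuration of a state $g$. There is a path $\pi$ from $g$ to some $g'$, compatible with $w$, such that every role acting in $w/\pi$ is frozen at $g'$.

*Proof.* Among the finite paths from $g$ that are compatible with $w$, choose $\pi$ so that $w'=w/\pi$ is shortest. Suppose that a role of $w'$ acts on some path from $g'$. Let $\pi_1\beta$ be a shortest such path, with last step $\beta$. No role of $w'$ acts in $\pi_1$, so $w'$ is still an execution after $\pi_1$. Let $p$ be the role selected there.

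If $p$ does not act in $w'$, put $\alpha=\beta$. Otherwise, the first event of $p$ in $w'$ is enabled by Lemma 24(a). It is admissible because $p$ is ready. Let $\alpha$ be the step it begins.

In both cases, $\alpha$ labels a transition, is compatible with $w'$ by Lemma 24(b), and contains an event of a role of $w'$. Hence $\pi\pi_1\alpha$ is compatible with $w$ and leaves a shorter residual, a contradiction. ∎

**Lemma 26.** No role is both active and frozen at a state of $G_A$.

*Proof.* Such a role stays active and frozen along all paths. We may therefore assume that it is active and frozen at a state $g$ in a strongly connected component $K$ that no transition leaves.

All states of $K$ have the same set $F$ of frozen roles. By persistence and Lemma 24(c), the enabled events and the admissible events of these roles can only grow along paths. Both sets are therefore constant on $K$.

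No role of $F$ is ready, since it would then act. For every active role of $F$, choose an enabled send that is inadmissible. Let $O$ be the resulting non-empty set. By (T2), there is a schedule $u$ from the configuration of $g$ whose last step $\alpha$ begins with a send in $O$, and in whose earlier steps no role of $O$ acts.

Apply Lemma 25 to $u$. We obtain a path $\pi$ to some $g'\in K$ such that only roles of $F$ act in $u/\pi$. By Lemma 19, $u/\pi$ is a schedule. It contains $\alpha$, since the initiator of $\alpha$ does not act in $\pi$.

The first step of $u/\pi$ is initiated by an active role of $F$, that is, by a role of $O$. This step must be $\alpha$. So a send in $O$ is admissible at $g'$, a contradiction. ∎

### C.3 Proof of Theorem 12

Lemma 23 shows that (1) implies (2). Condition (2) implies (T1) and (T3) directly, and (T2) by Lemma 20. Conversely, (3) implies schedulability by Lemma 21. Then every finite execution is covered, so (T1) and (T3) give race freedom and cleanliness. Clearly, (4) implies (1). It remains to derive (4) from (2).

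*$G_A$ is a $k$-protocol.* By race freedom, a ready role has either one enabled receive or only sends. So every non-final state is a receive state or a choice state. At a final state, all roles are frozen, and hence none is active by Lemma 26. By cleanliness, its configuration is final, so all channels are empty.

*Every finite execution $w$ is $\preceq$ a run.* Apply Lemma 25 at the initial state. If $w/\pi$ were non-empty, the role of its first event would be active and frozen at $g'$. This contradicts Lemma 26, so $w\preceq\pi$.

Conversely, runs are executions, so every channel-compliant word $\preceq$ a run is an execution. It follows that $\mathcal L(A)$ and the language of $G_A$ contain the same infinite words.

*The finite words agree.* Let $w$ end in a final configuration, and choose a run $\pi$ with $w\preceq\pi$. By cleanliness, nothing is enabled after $w$, so $\pi/w$ is empty. Thus $w\sim\pi$, and $\pi$ ends in the same configuration, where no role is ready. Conversely, a channel-compliant word equivalent to a run ending in a final state is an execution ending in a final configuration.

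Finally, a clean CSM is deadlock-free. ∎

### C.4 Proof of Theorem 13

Condition (4) implies (1). Condition (1) implies (2) by Lemma 23 and the definition of the strict language, since runs are schedules.

*(2) implies (3).* Suppose that, on an infinite run, some role is eventually active and never acts again. Let $F$ be the set of roles that act only finitely often. Split the run as $\pi\rho$ so that no role of $F$ acts in $\rho$, and so that their enabled and admissible events are constant along $\rho$. This is possible by persistence and Lemma 24(c).

No role of $F$ is ready along $\rho$. Choose a non-empty set $O$ with one inadmissible send for each active role of $F$, and let $o$ list it. By Lemma 19, $\pi o\rho$ is an execution. By (2), it is $\preceq$ a schedule $u'$.

Let $u$ be the shortest sequence of initial steps of $u'/\pi$ in which a role of $O$ acts. Its last step $\alpha$ begins with a send in $O$. A role outside $F$ acts infinitely often in $\rho$, so its projections in $\rho$ and $u'/\pi$ are equal. Hence $u$ is compatible with $\rho$. For a long enough initial path $\rho_1$ of $\rho$, only roles of $F$ act in the schedule $u/\rho_1$.

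This schedule contains $\alpha$. Its first step is initiated by an active role of $F$, and must therefore be $\alpha$. So a send in $O$ is admissible after $\rho_1$, a contradiction.

*(3) implies (4).* By Theorem 12, it suffices to show that every infinite execution $w$ is $\preceq$ an infinite run. We build the run step by step, keeping it compatible with $w$.

The current residual of $w$ is non-empty, so some role is active and the current state is not final. By Lemma 24(a) and (b), the selected role has a transition compatible with the residual. We take such a transition and continue.

Suppose that some event of $w$ is never removed from the residual, and take the first one. From some point on, it is the first event of the residual, so its role is active. By fairness, this role acts later. By compatibility, it performs that very event, a contradiction. ∎

### C.5 Proof of Corollary 14

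Let a run $\pi$ lead to a choice state of $p$. Every outgoing transition begins with a send enabled after $\pi$.

Conversely, let a send $e$ of $p$ be enabled after $\pi$. By Lemmas 23 and 22, $\pi e$ is $\preceq$ a run that extends $\pi$. The next step of this run begins with $e$. So the transitions of the choice state correspond exactly to the enabled sends of $p$.

Now let a send $e$ of $p$ be enabled after any execution $w$. Choose a run $\rho$ with $we\preceq\rho$, and cut it just before the step containing this occurrence of $e$. We reach a choice state of $p$ at which $A_p$ is in the same state as after $w$. Hence the sets of sends offered at choice states are exactly the non-empty sets of sends enabled for a role in reachable configurations. ∎
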